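\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\vp}{\varphi}
\newcommand{\we}{\wedge}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\title[Closed $G_2$-Structures with Pinched Ricci Curvature]
{A Short Proof of Payne's Theorem on Closed $G_2$-Structures with Pinched Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Payne proved that the metric of a closed $G_2$-structure cannot be complete
if its Ricci curvature is pinched between two negative constants whose ratio
exceeds $(7/18)^{1/4}$. We give a short proof, based on the Leibniz rule and
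one change of variables, which uses no geometric measure theory and lowers the
threshold to $(7/18)^{1/2}$. The $G_2$-Goldberg conjecture for complete
metrics follows. We also recover Payne's results on compact manifolds and on
incomplete metrics.
\end{abstract}
\maketitle

\section{Introduction}

A metric with holonomy contained in $G_2$ is described by a positive $3$-form
$\vp$ which is closed and coclosed. If one asks only that $d\vp=0$, the
obstruction to being coclosed is a $2$-form $\tau$, the torsion, and the
Ricci curvature of the induced metric $g_\vp$ is determined by $\tau$ and
$d\tau$~\cite{Bryant}. This ties the curvature of a closed $G_2$-structure to
exterior calculus, and it leads to global obstructions.

In this paper, we give short proofs of the obstructions found by
Payne~\cite{Payne}. The first concerns compact manifolds.

\begin{thm}[Payne]\label{thm compact}
On a compact $7$-manifold without boundary, no closed $G_2$-structure $\vp$
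has $\Ric(g_\vp)<0$ everywhere.
\end{thm}

The main theorem of~\cite{Payne} trades compactness for completeness and a
pinching condition. We prove it in the following stronger form.

\begin{thm}\label{thm pinched}
Let $\vp$ be a closed $G_2$-structure on a $7$-manifold, and suppose that
\begin{equation}\label{eq Ric bounds}
-k_2\,g_\vp\leq \Ric(g_\vp)\leq -k_1\,g_\vp
\end{equation}
for constants $0<k_1\leq k_2$ with
\begin{equation}\label{eq pinching}
\frac{k_1}{k_2}>\Big(\frac{7}{18}\Big)^{1/2}=\frac{\sqrt{14}}{6}\approx 0.62.
\end{equation}
Then $g_\vp$ is not complete.
\end{thm}

Payne's hypothesis is $k_1/k_2>(7/18)^{1/4}\approx0.79$, which
implies~\eqref{eq pinching}. The case $k_1=k_2$ gives the $G_2$-Goldberg
conjecture for complete metrics.

\begin{cor}[Payne]\label{cor Einstein}
A closed $G_2$-structure whose metric is complete and Einstein is
torsion-free, and its metric is Ricci flat.
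\end{cor}

For compact manifolds, Corollary~\ref{cor Einstein} is due to
Cleyton--Ivanov~\cite{CI07}. Bryant~\cite[(4.40)]{Bryant} reproved that case
by applying Stokes' theorem to $\tau^3$. Before~\cite{Payne}, the noncompact
case was known for solvmanifolds~\cite{FFM} and for warped
products~\cite{MU}.

We keep Payne's strategy, which is to show that the $6$-form $\tau^3$ forces
more volume growth than the lower Ricci bound allows. It has an algebraic step
and an analytic step, and we replace the proofs of both.

The algebraic step is a formula for $d(\tau^3)$, found by
Cleyton--Ivanov~\cite[Cor.~7.6]{CI08} and reproved in~\cite[Section~2]{Payne}.
Payne's derivation combines Bryant's Ricci formula with a formula of
Lotay--Wei for $\Delta\vp$, an inner product formula for $3$-forms, and the
type decomposition of $d\tau$. In Lemma~\ref{lem identity}, we obtain it from
Bryant's formula by applying the Leibniz rule to $\vp\we\tau^2$.

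For the analytic step, Payne integrates $d(\tau^3)$ over large balls. Their
boundaries need not be smooth, so the argument uses the coarea formula, sets of
finite perimeter, and De~Giorgi's structure theorem. We instead regard $\tau^3$
as a vector field and change variables by its time-one flow in the single
integral $\int_M e^{-ar}$, where $r$ is the distance from a point
(Lemma~\ref{lem flow}). No boundary appears, and $r$ is never differentiated.
The idea of reading volume growth from the flow of a bounded vector field
appears in work of Al\'ias--Caminha--do~Nascimento~\cite[Thm.~2.1]{ACN}, and
the weight $e^{-ar}$ is a standard tool for studying growth (see, for
example,~\cite{Brooks}). Lemma~\ref{lem flow} combines the two.

The flow also gives Payne's bound on lengths of geodesics, under the same
hypothesis and with the same constant as in~\cite{Payne}.

\begin{thm}[Payne]\label{thm incomplete}
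Let $(M,\vp)$ be a closed $G_2$-structure satisfying~\eqref{eq Ric bounds}
with $k_1/k_2>(7/18)^{1/4}$. There is $C>0$, depending only on $k_1/k_2$,
such that every $T_pM$ contains a vector of length $C/\sqrt{k_2}$ outside the
domain of $\exp_p$. When $k_1=k_2$, one may take $C=2.05\ldots$.
\end{thm}

The question of whether $(7/18)^{1/4}$ is the optimal threshold was left open
in~\cite{Payne}. Theorem~\ref{thm pinched} shows that it is not. We do not
claim that~\eqref{eq pinching} is optimal.

\section{Preliminaries}

\subsection{Preliminaries on \texorpdfstring{$G_2$}{G2}-structures}

We use the conventions of~\cite{Bryant}. Throughout, $M$ is a connected
manifold without boundary. A $G_2$-structure on $M^7$ is a $3$-form $\vp$
which, at each point, equals
\[
e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}
\]
in some coframe. Declaring these coframes oriented and orthonormal defines a
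metric $g=g_\vp$, a volume form $\Vol$, and a Hodge star. Forms are normed by
$\alpha\we\ast\alpha=|\alpha|^2\Vol$, and powers of forms are wedge powers.

Suppose that $d\vp=0$. The torsion is the $2$-form $\tau$ with
$d{\ast}\vp=\tau\we\vp$, and $\vp$ is torsion-free when $\tau=0$. The torsion
takes values in $\Lambda^2_{14}\cong\mathfrak g_2$, so
that~\cite[Prop.~1, (2.14), (2.21), (2.22)]{Bryant}
\begin{equation}\label{eq algebra}
\tau\we\vp=-{\ast}\tau,\qquad |\tau^2|^2=|\tau|^4,\qquad
|\tau^3|^2\leq\tfrac23|\tau|^6 .
\end{equation}
These are elementary consequences of the pointwise normal form
$\tau=xe^{23}+ye^{45}+ze^{67}$ with $x+y+z=0$.

The only other input from $G_2$-geometry, also used in~\cite{Payne}, is
Bryant's computation of the scalar curvature $R$ and the trace-free Ricci
tensor $\Ric^0$~\cite[Section~4, (4.39)]{Bryant}:
\begin{equation}\label{eq Bryant}
R=-\tfrac12|\tau|^2,\qquad
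d\tau=\tfrac{3}{14}|\tau|^2\vp+\tfrac12{\ast}(\tau^2)-\tfrac12\,\mathsf i(\Ric^0).
\end{equation}
Here $\mathsf i(h)=2\sum_{i,j}h_{ij}\,e^i\we\iota_{e_j}\vp$ in any orthonormal
basis, so that $\mathsf i(g)=6\vp$.

Define a smooth vector field $X$ by $\iota_X\!\Vol=\frac16\tau^3$.
By~\eqref{eq algebra},
\begin{equation}\label{eq length}
|X|\leq |\tau|^3/\sqrt{54}.
\end{equation}
The next lemma is the identity of~\cite[Cor.~7.6]{CI08} and~\cite{Payne},
written in terms of $X$.

\begin{lem}\label{lem identity}
Let $\vp$ be a closed $G_2$-structure. At any point, let $e_1,\dots,e_7$ be an
orthonormal basis of eigenvectors of $\Ric$, with eigenvalues
$\lambda_1,\dots,\lambda_7$. Then
\[
\dv X=-\sum_i\lambda_i\,|\iota_{e_i}\tau|^2 .
\]
In particular, $\dv X\geq 2k|\tau|^2$ at any point where $\Ric\leq-kg$.
\end{lem}

\begin{proof}
On the exterior algebra at the given point, $D_i:=e^i\we\iota_{e_i}$ is a
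derivation of degree zero. It satisfies $D_i\!\Vol=\Vol$ and
$D_i\tau\we\ast\tau=|\iota_{e_i}\tau|^2\Vol$. Apply $D_i$ to the equation
$\vp\we\tau^2=-|\tau|^2\Vol$. Since $\tau\we\vp=-{\ast}\tau$, the Leibniz rule
gives
\[
D_i\vp\we\tau^2=-|\tau|^2\Vol-2\,D_i\tau\we\tau\we\vp
=\big(2|\iota_{e_i}\tau|^2-|\tau|^2\big)\Vol .
\]
Substituting $\Ric^0=\Ric+\frac1{14}|\tau|^2g$ turns~\eqref{eq Bryant} into
$d\tau=\frac12{\ast}(\tau^2)-\sum_i\lambda_iD_i\vp$. Therefore,
\[
2(\dv X)\Vol=d\tau\we\tau^2
=\Big(\tfrac12|\tau^2|^2+R|\tau|^2-2\sum_i\lambda_i|\iota_{e_i}\tau|^2\Big)\Vol .
\]
The first two terms cancel, because $|\tau^2|^2=|\tau|^4$ and
$R=-\frac12|\tau|^2$. The last claim follows from
$\sum_i|\iota_{e_i}\tau|^2=2|\tau|^2$.
\end{proof}

\section{Proofs of Main Results}

Fix $p\in M$, let $r=d(p,\cdot)$, and let $B(s)=\{r<s\}$. We begin with a
lemma that does not involve $G_2$-geometry.

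\begin{lem}\label{lem flow}
Let $X$ be a bounded smooth vector field on a complete oriented Riemannian
manifold $M$, and let $a\geq0$. If $\dv X>a|X|$ everywhere, then
$\int_Me^{-ar}=\infty$.
\end{lem}

\begin{proof}
Since $X$ is bounded and $M$ is complete, the flow $\Phi_t$ of $X$ is a
diffeomorphism of $M$ for every $t$. Write $\Phi_t^*\!\Vol=J_t\Vol$. From
$\mathcal L_X\!\Vol=(\dv X)\Vol$ we get Liouville's formula,
\begin{equation}\label{eq Liouville}
\log J_t(x)=\int_0^t(\dv X)(\Phi_u x)\,du .
\end{equation}
The trajectory from $x$ to $\Phi_1x$ has length at least $r(\Phi_1x)-r(x)$, so
\[
\log J_1(x)>a\int_0^1|X|(\Phi_ux)\,du\geq a\big(r(\Phi_1x)-r(x)\big).
\]
That is, $e^{-a\,r\circ\Phi_1}J_1>e^{-ar}$ at every point. By the change of
variables formula, the two sides have the same integral over $M$. This is
possible only if that integral is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm compact}]
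If $\Ric<0$, then $|\tau|^2=-2R>0$, and Lemma~\ref{lem identity} gives
$\dv X>0$ everywhere. Lemma~\ref{lem flow} with $a=0$ then says that the
compact manifold $M$ has infinite volume, which is absurd.
\end{proof}

For Theorem~\ref{thm pinched}, we need the Bishop--Gromov
inequality~\cite[Section~7.1]{Petersen}. Let $v(s)=\int_0^s\sinh^6u\,du$. On a
complete $7$-manifold with $\Ric\geq-6g$, the ratio $\Vol(B(s))/v(s)$ is
nonincreasing and at most $\Vol(S^6)$. In particular,
$\Vol(B(s))\leq\Vol(S^6)\,e^{6s}$, and so
\begin{equation}\label{eq Bishop}
\int_Me^{-ar}=a\int_0^\infty e^{-as}\Vol(B(s))\,ds<\infty
\qquad\text{for every }a>6 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm pinched}]
Rescale $\vp$ by a constant so that $k_2=6$. Then~\eqref{eq pinching} reads
$k_1>\sqrt{14}$. The trace of~\eqref{eq Ric bounds}, together
with~\eqref{eq length} and Lemma~\ref{lem identity}, gives
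\begin{equation}\label{eq three bounds}
14k_1\leq|\tau|^2\leq84,\qquad
|X|\leq\tfrac{\sqrt{14}}{3}\,|\tau|^2,\qquad
\dv X\geq2k_1|\tau|^2 .
\end{equation}
Choose $a$ with $6<a<6k_1/\sqrt{14}$. By~\eqref{eq three bounds}, $X$ is
bounded and $\dv X>a|X|$ everywhere. If $g$ were complete,
Lemma~\ref{lem flow} would contradict~\eqref{eq Bishop}.
\end{proof}

\begin{rmk}
Lemma~\ref{lem flow} compares $\dv X$ with $|X|$ at the same point, so the
factor $|\tau|^2$ in~\eqref{eq three bounds} cancels. Comparing $\inf\dv X$
with $\sup|X|$ instead loses a factor of $k_1/k_2$ and gives the threshold
$(7/18)^{1/4}$ of~\cite{Payne}.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor Einstein}]
We have $\Ric=-kg$ for a constant $k$, and $|\tau|^2=14k$
by~\eqref{eq Bryant}. Theorem~\ref{thm pinched} with $k_1=k_2=k$ excludes
$k>0$. Hence $k=0$ and $\tau=0$.
\end{proof}

The last proof is a local version of the argument in~\cite[Thm.~2.1]{ACN}.

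\begin{proof}[Proof of Theorem~\ref{thm incomplete}]
Rescale again so that $k_2=6$. By~\eqref{eq three bounds}, which does not
require completeness, $|X|\leq b:=28\sqrt{14}$ and $\dv X\geq c:=28k_1^2$. The
pinching hypothesis says exactly that $c/b>6$. Since $v'/v$ tends to $\infty$
as $s\to0$ and to $6$ as $s\to\infty$, the number
\[
s_0:=\inf\{s>0: v'(s)/v(s)<c/b\}
\]
is positive and finite. Set $C=\sqrt6\,s_0$.

Suppose that $\exp_p$ is defined on all vectors of length $s_0=C/\sqrt{k_2}$.
Its domain is open and star-shaped, so it contains a closed ball of some radius
$L>s_0$. The proofs of the Hopf--Rinow and Bishop--Gromov theorems use only
geodesics from $p$. They show that $B(L)$ has compact closure and that
$\Vol(B(s))/v(s)$ is nonincreasing for $s<L$. If $0<s<s+bt<L$, then $\Phi_t$
is defined on $B(s)$ and maps it into $B(s+bt)$. By~\eqref{eq Liouville},
\[
e^{ct}\leq\frac{\Vol(\Phi_t(B(s)))}{\Vol(B(s))}
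\leq\frac{\Vol(B(s+bt))}{\Vol(B(s))}\leq\frac{v(s+bt)}{v(s)} .
\]
Differentiating the outer terms at $t=0$ gives $v'(s)/v(s)\geq c/b$ for all
$s<L$. Thus $s_0\geq L$, a contradiction.

If $k_1=k_2$, then $c/b=36/\sqrt{14}$, and evaluating $s_0$ numerically gives
$C=2.05\ldots$.
\end{proof}

\end{document}
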